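\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,a4wide}
\newenvironment{pf}{\textbf{Proof:}}{\hspace{\stretch{1}}$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tn}[1]{\Vert #1\Vert_{\mathrm{tr}}}

\title{The Optimal Rate in the Markov Chain Approximation of Jump-Diffusion Quantum Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The state of a quantum system probed $n$ times per unit of time is a Markov chain. Pellegrini proved that, in finite dimension, this chain converges in distribution to the solution of a jump-diffusion Belavkin equation. We determine the speed of this convergence on path space. For the usual interaction Hamiltonians, we couple the two processes so that their maximal trace distance over all measurement times has expectation $O(\log n/\sqrt n)$. No coupling achieves a smaller order if the diffusion coefficient is non-zero at the initial state. For counting measurements the bound is $O(1/n)$. The upper bounds need no non-degeneracy, and their constants do not depend on the dimension, which may be infinite. The main tool is a Koml\'os--Major--Tusn\'ady theorem which holds simultaneously for all the iterated sums of a multinomial random walk.
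\end{abstract}

\section{Introduction}

When the environment of a quantum system is monitored, the state of the system depends on the observed signal. It becomes a stochastic process, called a ``quantum trajectory''. In continuous time this process obeys a Belavkin equation \cite{Bel,BH}. Homodyne detection contributes Brownian terms, photon counting contributes jumps, and in general both are present:
\begin{equation}\label{belavkin}
d\rho_t=\mathcal L(\rho_{t-})\,dt+\sum_{a\in D}h_a(\rho_{t-})\,dW^a_t+\sum_{i\in I}g_i(\rho_{t-})\big(dN^i_t-v_i(\rho_{t-})\,dt\big).
\end{equation}
Here $W$ is a Brownian motion and $N^i$ is a counting process with intensity $v_i(\rho_{t-})$.

A concrete model for the monitoring is that of ``repeated interactions'' \cite{AP}. Probes meet the system one after another, each for a time $h=1/n$, and are measured as they leave. The successive states $\rho^n_k$ form a Markov chain. Its continuous limit was studied by Gough and Sobolev \cite{GS}, and by Pellegrini in the diffusive case \cite{PelD} and, through a coupling, in the counting case \cite{PelP}. The general statement is Pellegrini's theorem \cite{Pel}: if the system and the probes are finite dimensional, then $(\rho^n_{[nt]})$ converges in distribution to the solution of (\ref{belavkin}). The proof goes through tightness and a martingale problem, and gives no rate.

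Rates were later obtained by Kolokoltsov at the level of transition semigroups. In \cite{Kol1} he bounds $|\E f(\rho^n_{[nt]})-\E f(\rho_t)|$ by $O(n^{-1/2})$ at a fixed time $t$, for $f$ of class $C^2$ in the counting case and $C^3$ in the diffusive case. In \cite{Kol2} he extends the derivation, with rates, to infinite dimensional systems. See \cite{JKV,Utk} for other recent limit theorems. Such estimates do not tell how close the two \emph{trajectories} are, and we know of no rate on path space in the presence of a diffusive part.

In this article we find the exact rate. Let $\eta_n$ be the error in the asymptotic expansion of the interaction. The hypothesis of \cite{Pel} is $\eta_n\to0$, and $\eta_n=O(1/n)$ for the usual Hamiltonians. Consider the Wasserstein distance
\begin{equation}\label{W}
\mathcal W_n=\inf\ \E\Big[\max_{0\le k\le nT}\tn{\rho^n_k-\rho_{k/n}}\Big],
\end{equation}
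where the infimum is over all couplings. We prove that
$$c\,\frac{\log n}{\sqrt n}\ \le\ \mathcal W_n\ \le\ C\Big(\frac{\log n}{\sqrt n}+\eta_n\Big).$$
The upper bound holds for every model with bounded coefficients and finitely many outcomes, with $C$ independent of the dimensions. It also holds for the Skorokhod distance, so it contains the convergence theorem of \cite{Pel}. The lower bound holds for large $n$ whenever $h_a(\rho_0)\neq0$ for some $a$.

For a sum of independent vectors, $\log n/\sqrt n$ is the rate of Koml\'os, Major and Tusn\'ady \cite{KMT,Zai}. Their theorem is not sufficient here. The coefficients of (\ref{belavkin}) do not commute, so the solution depends on the L\'evy areas and higher iterated integrals of the noise, and these are not continuous in the uniform norm. Strong approximations of iterated sums are due to Friz and Kifer \cite{FK,Kif}. They allow dependent increments and use variation norms, with an error $n^{-\epsilon}$ for some small $\epsilon>0$. Davie \cite{Dav} and Flint and Lyons \cite{FL} have used dyadic couplings to handle L\'evy areas in numerical schemes with Gaussian increments. Our observation is that a dyadic coupling can be made invariant under exchanging the two halves of any block. The exchange reverses the sign of the area created between the halves. The errors on the areas therefore carry independent signs, and they cancel enough to preserve the rate.

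The other ingredients have known sources. The dyadic scheme is that of \cite{KMT}, and random halving is also used, for partial sums, in \cite{Fang}. The passage from low degrees to all degrees follows the idea of Lyons' extension theorem \cite{Ly}. The linear form of (\ref{belavkin}) is classical \cite{Bel,BH}. The lower bound adapts the Erd\H os--R\'enyi argument for partial sums (see \cite{CR}).\\

The plan is the following.

Section 2 presents the discrete model and rewrites it, by a change of probability, as a product of independent random maps.

Section 3 builds the continuous model in the same way, from a series of iterated integrals which converges in trace norm.

Section 4 contains the coupling of iterated sums with iterated integrals (Theorem \ref{signature}). It makes no reference to quantum mechanics.

In Section 5 we restore the jumps and the physical probability, and we prove the upper and lower bounds (Theorems \ref{main} and \ref{lower}).

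\section{Discrete Quantum Trajectories}

\subsection{Quantum Repeated Measurements}

The system and a probe are described by separable Hilbert spaces $\mathcal H_0$ and $\mathcal H$. Let $\mathcal T$ be the real Banach space of self-adjoint trace class operators on $\mathcal H_0$, with the trace norm $\tn{\cdot}$. A state is a positive element of $\mathcal T$ with trace $1$. We fix an initial state $\rho_0$ and an integer $T\ge1$, and we put $h=1/n$.

Each probe is prepared in a unit vector $\varphi$ and interacts with the system through a unitary operator $U(n)$ on $\mathcal H_0\otimes\mathcal H$. One then measures on the probe an observable $A=\sum_i\lambda_iP_i$ with finitely many eigenvalues. The outcome $i$ acts on $\mathcal T$ by the positive map
$$\Phi_i(\rho)=\Tr_{\mathcal H}\big[(\Id\otimes P_i)\,U(n)(\rho\otimes|\varphi\rangle\langle\varphi|)U(n)^\star\,(\Id\otimes P_i)\big].$$
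The outcomes $i_1,\dots,i_k$ occur with probability $\Tr[\Phi_{i_k}\cdots\Phi_{i_1}\rho_0]$. The state $\rho^n_k$ is then $\Phi_{i_k}\cdots\Phi_{i_1}\rho_0$ divided by its trace. This defines the ``discrete quantum trajectory'', and we set $\rho_n(t)=\rho^n_{[nt]}$.

Let $\pi_i=\langle\varphi,P_i\varphi\rangle$. We separate the outcomes into
$$I=\{i:\pi_i=0\},\qquad D=\{a:\pi_a>0\},$$
with cardinals $q\ge0$ and $d\ge1$. In \cite{Pel} the set $D$ is written $J\cup\{0\}$. We assume $n\ge\max(2,2q)$.

It is convenient to draw the outcomes independently and to correct by a density. Under a reference probability $\Q$, let $(\omega_k)$ be i.i.d.\ with law $\pi$ on $D$. Let $(j_k)$ be an independent i.i.d.\ sequence, equal to each $i\in I$ with probability $h$ and to an extra symbol $*$ otherwise. Put $i_k=j_k$ if $j_k\in I$ and $i_k=\omega_k$ if $j_k=*$. Define
$$\Psi_i=\frac{\Phi_i}{h}\quad(i\in I),\qquad\Psi_a=\frac{\Phi_a}{(1-qh)\pi_a}\quad(a\in D),\qquad\sigma_k=\Psi_{i_k}\cdots\Psi_{i_1}\rho_0 .$$
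Each map has been divided by the $\Q$-probability of its outcome. Hence, under the probability $\Tr[\sigma_{nT}]\,\Q$, the sequence $(\sigma_k/\Tr[\sigma_k])_{k\le nT}$ is the discrete quantum trajectory.

\subsection{Asymptotic Assumption}

There are unique bounded operators $K_n$ on $\mathcal H_0$ and $L_n:\mathcal H_0\to\mathcal H_0\otimes\varphi^\perp$ such that
\begin{equation}\label{column}
U(n)(\psi\otimes\varphi)=(\psi+hK_n\psi)\otimes\varphi+\sqrt h\,L_n\psi .
\end{equation}
Throughout the article we assume that there are bounded operators $K$ and $L$ with
\begin{equation}\label{A}
\eta_n:=\Vert K_n-K\Vert+\Vert L_n-L\Vert\longrightarrow0 .
\end{equation}
In finite dimension this is the normalization of \cite{AP} assumed in \cite{Pel}. Since $U(n)$ is unitary, $K+K^\star+L^\star L=0$. The rate we aim at is
$$\varepsilon_n=\eta_n+\frac1n\quad\text{if }d=1,\qquad\qquad\varepsilon_n=\eta_n+\frac{\log n}{\sqrt n}\quad\text{if }d\ge2 .$$
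The letter $C$ denotes constants which depend only on $T$, $q$, $(\pi_a)$ and an upper bound for $\sup_n(\Vert K_n\Vert+\Vert L_n\Vert)$. Any further dependence is shown by an index.

For $a\in D$ let $C_a=(\Id\otimes\langle\varphi|P_a)L$, an operator on $\mathcal H_0$. For $a\in D$ and any outcome $i$, define bounded maps on $\mathcal T$ by
\begin{align*}
\mathcal K\rho&=K\rho+\rho K^\star,&\mathcal J_i\rho&=\Tr_{\mathcal H}[(\Id\otimes P_i)L\rho L^\star(\Id\otimes P_i)],\\
\mathcal G_a\rho&=\pi_a^{-1/2}(C_a\rho+\rho C_a^\star),&\mathcal B_a&=\mathcal K+\pi_a^{-1}\mathcal J_a+q\,\Id .
\end{align*}
We write $C^n_a$, $\mathcal G_a^n$, $\mathcal J^n_i$ when $L_n$ replaces $L$. Since $\sum_{a\in D}P_a\varphi=\varphi$, we have $\sum_aC_a=\sum_aC^n_a=0$. Thus
\begin{equation}\label{zero}
\sum_{a\in D}\sqrt{\pi_a}\,\mathcal G_a=\sum_{a\in D}\sqrt{\pi_a}\,\mathcal G^n_a=0 .
\end{equation}

\begin{lem}\label{expansion}
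For $i\in I$ we have $\Psi_i=\mathcal J_i^n$. For $a\in D$ we have
$$\Psi_a=\Id+\sqrt h\sum_{b\in D}(\mathbf 1_{a=b}-\pi_b)\,\pi_b^{-1/2}\mathcal G^n_b+h\,\mathcal B^n_a ,$$
where $\Vert\mathcal B^n_a-\mathcal B_a\Vert\le C\varepsilon_n$. Moreover $\Vert\mathcal G_a^n-\mathcal G_a\Vert+\Vert\mathcal J^n_i-\mathcal J_i\Vert\le C\eta_n$.
\end{lem}

\begin{pf}
If $i\in I$ then $P_i\varphi=0$, and (\ref{column}) gives $\Phi_i=h\mathcal J_i^n$. If $a\in D$, put $M_n=\Id+hK_n$. Then (\ref{column}) gives
$$\Phi_a(\rho)=\pi_aM_n\rho M_n^\star+\sqrt h\,\big(C^n_a\rho M_n^\star+M_n\rho\,C_a^{n\star}\big)+h\,\mathcal J^n_a\rho .$$
After division by $(1-qh)\pi_a$ we obtain $\Psi_a=\Id+\sqrt h\,\pi_a^{-1/2}\mathcal G^n_a+h\mathcal B_a+O(h\eta_n+h^{3/2})$. When $d=1$ we have $C^n_a=0$, and $h^{3/2}$ may be replaced by $h^2$. The stated form follows from (\ref{zero}). The last bound is immediate.
\end{pf}

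\section{Jump-Diffusion Models of Quantum Measurement}

\subsection{Iterated Sums and Iterated Integrals}

Take an alphabet of $2d$ letters $e_a,f_a$ ($a\in D$) and a number $R\ge1$. Let $\mathfrak A$ be the Banach algebra of non-commutative series $c=\sum_wc^w\,w$, indexed by words, with the norm
$$\Vert c\Vert=\sum_wR^{|w|}|c^w| .$$
We write $c^{(r)}$ for the part of degree $r$ and $c^{(\ge r)}$ for the part of degree at least $r$. The span of the $e_a$ is identified with $\mathbb R^D$, so that $\pi=\sum_a\pi_ae_a$. For a random element of a normed space, $\Vert\cdot\Vert_p$ is the $L^p$ norm of its norm.

Let $B$ be a Brownian motion in $\mathbb R^D$ with covariance
$$\Sigma=\mathrm{diag}(\pi)-\pi\pi^{t}=\sum_{a<b}\pi_a\pi_b\,(e_a-e_b)(e_a-e_b)^t ,$$
where $D$ is ordered arbitrarily. This is also the covariance of $e_{\omega_k}$. Put
$$x_k=\sqrt h\,(e_{\omega_k}-\pi)+h f_{\omega_k},\qquad y_t=B_t+t\sum_a\pi_af_a .$$
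The series of iterated sums and of iterated It\^o integrals are
$$X_{k,l}=(1+x_l)\cdots(1+x_{k+1}),\qquad Y_{s,t}=\sum_{r\ge0}Y_{s,t}^{(r)},$$
where $Y^{(0)}_{s,t}=1$ and $Y^{(r)}_{s,t}=\int_s^tdy_{t'}\,Y^{(r-1)}_{s,t'}$. Chen's relation $Y_{s,t}=Y_{t',t}Y_{s,t'}$ holds for $s\le t'\le t$, and likewise for $X$. The time interval of $X_{k,l}$ is $[kh,lh]$.

\begin{lem}\label{moments}
Let $p\ge2$. The constants below may also depend on $R$.
\begin{enumerate}
\item If $Z$ is $X_{k,l}$ or $Y_{s,t}$, over an interval of length $\theta$ in $[0,2T]$, then $\Vert Z^{(\ge r)}\Vert_p\le C_{p,r}\,\theta^{r/2}$ for all $r\ge0$.
\item $Y$ has a continuous version. The suprema of $\Vert X_{k,l}\Vert$ and of $\Vert Y_{s,t}\Vert$ over all intervals in $[0,2T]$ have $L^p$ norm at most $C_p$.
\item The supremum of $\Vert Y_{s,t}-1\Vert$ over the intervals of length at most $h$ in $[0,T]$ has $L^2$ norm at most $C\sqrt{h\log n}$. It is at most $Ch$ if $d=1$.
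\end{enumerate}
\end{lem}

\begin{pf}
Real martingale differences satisfy $\Vert\sum d_j\Vert_p^2\le(p-1)\sum\Vert d_j\Vert_p^2$ \cite{Rio}, and the analogous inequality holds for It\^o integrals. If the word $w$ is a letter $\alpha$ followed by $w'$, then $X^w_{k,l}=\sum_{j=k+1}^lx_j^\alpha X^{w'}_{k,j-1}$. We use the martingale inequality when $\alpha=e_a$ and the Cauchy--Schwarz inequality when $\alpha=f_a$. In both cases
$$\Vert X_{k,l}^w\Vert_p^2\le Cp\sum_{j=k+1}^lh\,\Vert X^{w'}_{k,j-1}\Vert_p^2 .$$
By induction $\Vert Z^w\Vert_p^2\le(Cp\theta)^{|w|}/|w|!$, and the argument for $Y$ is the same. There are $(2d)^r$ words of length $r$, so
\begin{equation}\label{level}
\Vert Z^{(r)}\Vert_p\le\frac{(Cp\theta)^{r/2}}{\sqrt{r!}}
\end{equation}
with $C$ independent of $p$ and $r$. Summation gives the first assertion.

Consider the field $(s,t)\mapsto Y_{s\wedge t,t}$. By Chen's relation and independence, moving one variable by $\theta$ produces an increment of $L^p$ norm at most $C_p\sqrt\theta$. At the $j$-th dyadic level there are $O(4^j)$ pairs of neighbours, so the largest increment has $L^p$ norm at most $C_p4^{j/p}2^{-j/2}$. This is summable for $p\ge8$. Kolmogorov's chaining argument gives the second assertion for $Y$, and on the grid it gives the assertion for $X$.

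Now take $p=8+\log n$, so that $2ph\le9$. For $\theta\le2h$, (\ref{level}) gives $\Vert Y_{s,t}-1\Vert_p\le C\sqrt{p\theta}$. The same chaining in a square $[kh,(k+2)h]^2$ bounds the $L^p$ norm of the supremum of $\Vert Y_{s\wedge t,t}-1\Vert$ by $C\sqrt{ph}$. Taking the maximum over $nT$ squares costs a factor $(nT)^{1/p}\le C$. Finally, if $d=1$ then $B=0$ and $Y_{s,t}=\exp((t-s)f_a)$.
\end{pf}

\subsection{Solutions of the Belavkin Equation}

Choose $R\le C$ such that $\pi_a^{-1/2}\mathcal G_a$, $\mathcal B_a$, $\mathcal J_i$ and their versions with index $n$ all have norm at most $R/2$. The substitution
$$e_a\mapsto\pi_a^{-1/2}\mathcal G_a,\qquad f_a\mapsto\mathcal B_a$$
defines a contractive homomorphism $\ev$ from $\mathfrak A$ to the bounded operators on $\mathcal T$. We define $\ev_n$ in the same way from $\mathcal G^n_a$ and $\mathcal B^n_a$. Lemma \ref{expansion} and the inequality $r2^{1-r}\le1$ give
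\begin{equation}\label{evn}
\Psi_{\omega_k}=\ev_n(1+x_k),\qquad\Vert\ev_n(c)-\ev(c)\Vert\le C\varepsilon_n\Vert c\Vert .
\end{equation}

Under $\Q$, let $N^i$ ($i\in I$) be independent Poisson processes of rate $1$, independent of $B$. Let $\Lambda_{s,t}$ be the time-ordered product in which each point of $N^i$ in $(s,t]$ contributes $\mathcal J_i$, and each interval between points contributes the corresponding $\ev(Y)$. Set
$$\tau_t=\Lambda_{0,t}\rho_0,\qquad z_t=\Tr[\tau_t],\qquad\Theta=\sup_{0\le s\le t\le T}\Vert\Lambda_{s,t}\Vert\ge1 .$$
Condition on the Poisson processes, and suppose that they have $m$ points in $[0,T]$. Then $\Theta$ is at most $R^m$ times a product of $m+1$ suprema of $\Vert Y\Vert$. These are taken over disjoint intervals, hence they are independent. By Lemma \ref{moments},
\begin{equation}\label{Theta}
\E[\Theta^p\mid N]^{1/p}\le C_p^{\,m+1},
\end{equation}
and so $\Vert\Theta\Vert_p\le C_p$.

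The coefficients of (\ref{belavkin}) are $\mathcal L=\mathcal K+\sum_{i\in I\cup D}\mathcal J_i$ and
$$h_a(\rho)=\mathcal G_a\rho-\Tr[\mathcal G_a\rho]\,\rho,\qquad v_i(\rho)=\Tr[\mathcal J_i\rho],\qquad g_i(\rho)=\frac{\mathcal J_i\rho}{v_i(\rho)}-\rho ,$$
with $g_i(\rho)=0$ when $v_i(\rho)=0$. The next statement uses the positivity of $\tau_t$. This will be proved in Proposition \ref{linear}, which does not depend on it.

\begin{pr}\label{solution}
The measure $\PP=z_T\Q$ is a probability. Under $\PP$, the process $\rho_t=\tau_t/z_t$, $t\le T$, takes its values in the set of states and solves (\ref{belavkin}), the equation being tested against bounded operators.
\end{pr}

\begin{pf}
With an additional independent real Brownian motion $\beta$, the process $\tilde W^a=\pi_a^{-1/2}B^a+\pi_a^{1/2}\beta$ is a standard Brownian motion in $\mathbb R^D$. We have $\sum_a\pi_a\mathcal B_a=\mathcal L-\sum_{i\in I}(\mathcal J_i-\Id)$. Using (\ref{zero}) and integrating the series term by term, we get
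$$d\tau_t=\mathcal L\tau_{t-}\,dt+\sum_{a\in D}\mathcal G_a\tau_{t-}\,d\tilde W^a_t+\sum_{i\in I}(\mathcal J_i-\Id)\tau_{t-}\,(dN^i_t-dt).$$
Since $\Tr[\mathcal L\rho]=0$ and $\Theta\in L^2$, the process $z$ is a non-negative martingale with $z_0=1$. Thus $\PP$ is a probability, under which $z_t$ and $z_{t-}$ never vanish. Moreover
$$dz_t=z_{t-}\Big(\sum_a\Tr[\mathcal G_a\rho_{t-}]\,d\tilde W^a_t+\sum_i(v_i(\rho_{t-})-1)(dN^i_t-dt)\Big).$$
By Girsanov's theorem \cite[Chapter III]{JS}, under $\PP$ the process $W^a_t=\tilde W^a_t-\int_0^t\Tr[\mathcal G_a\rho_s]ds$ is a standard Brownian motion and $N^i$ has intensity $v_i(\rho_{t-})$. Between jumps, It\^o's formula for the quotient gives
$$d\rho_t=\Big(\mathcal L\rho_t-\sum_{i\in I}v_i(\rho_t)g_i(\rho_t)\Big)dt+\sum_ah_a(\rho_t)\,dW^a_t .$$
At a point of $N^i$ the state jumps by $g_i(\rho_{t-})$. This is (\ref{belavkin}).
\end{pf}

We call $(\rho_t)$, under $\PP$, the ``continuous quantum trajectory''. In finite dimension it solves the martingale problem of \cite{Pel}, so by the uniqueness result of that article it has the law of the limit obtained there.

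\section{Coupling of Iterated Sums and Iterated Integrals}

In this section $R\ge1$ is arbitrary and $\ell=\lceil\log_2(nT)\rceil$. Until Theorem \ref{signature} we suppose $d\ge2$. We write $a\lesssim b$ when $a\le Cb$ with $C$ depending only on $p,R,T,\pi$. Every estimate is proved for all $p\ge2$, which allows us to use H\"older's inequality freely.

A ``block'' is a set of steps $u=\{j2^r+1,\dots,(j+1)2^r\}$. Its size is $m_u=2^r$ and its duration is $|u|=hm_u$. If $m_u\ge2$, its earlier and later halves are $u^-$ and $u^+$. We write $X_u$, $Y_u$ and $B_u$ for the two series and the increment of $B$ over the time interval of $u$. The ``data'' of step $k$ are $\omega_k$ and the path $(B_{(k-1)h+t}-B_{(k-1)h})_{t\le h}$. For $0\le k<l\le2^\ell$, let $\mathcal D(k,l)$ be the partition of $\{k+1,\dots,l\}$ into maximal blocks. It contains at most two blocks of each size.

\subsection{A Symmetric Dyadic Construction}

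We use Tusn\'ady's lemma, as proved in \cite{BM}. Let $Z$ be a standard Gaussian variable. Let $\xi$ be the non-decreasing function of $Z$ which has the law of a sum of $\nu$ independent uniform signs. Then
\begin{equation}\label{tusnady}
|\xi|\le2+\sqrt\nu\,|Z|,\qquad|\xi-\sqrt\nu\,Z|\le2+Z^2/4 .
\end{equation}
By symmetry, $\xi$ is almost surely an odd function of $Z$.

\begin{pr}\label{dyadic}
There is a coupling of $(\omega_k)_{k\le2^\ell}$ and $(B_t)_{t\le2^\ell h}$ with the following properties, where $E_u=\sum_{k\in u}(e_{\omega_k}-\pi)-h^{-1/2}B_u$.
\begin{enumerate}
\item The joint law is unchanged when the data of the two halves of any block are exchanged.
\item $\Vert E_u\Vert_p\lesssim1$ for every block $u$.
\item $\big\Vert\max_{k<l}\sum_{u\in\mathcal D(k,l)}|E_u|\,\big\Vert_p\lesssim\ell$.
\end{enumerate}
\end{pr}

\begin{pf}
We work in the larger block $o=\{1,\dots,2^{4\ell}\}$ and keep only the first $2^\ell$ steps at the end. To each block we attach a vector of counts $F_u\in\mathbb N^D$ and a Gaussian vector $G_u$. We start with a multinomial vector $F_o$ of parameters $(m_o,\pi)$ and an independent $G_o$ of law $\mathcal N(0,m_o\Sigma)$.

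Suppose that $(F_u,G_u)$ is known and that $m=m_u\ge2$. Take $m$ balls, $F_u^a$ of which have colour $a$, and pair them uniformly at random. For $a<b$, let $\nu_{ab}$ be the number of pairs with colours $\{a,b\}$. Draw independent standard Gaussian variables $Z_{ab}$, and let $\xi_{ab}$ be associated with $Z_{ab}$ and $\nu_{ab}$ as in (\ref{tusnady}). Each block uses fresh randomness. Put
$$\delta_u=\sum_{a<b}\xi_{ab}\,(e_a-e_b),\qquad\gamma_u=\sum_{a<b}\sqrt{m\pi_a\pi_b}\;Z_{ab}\,(e_a-e_b),$$
$$F_{u^\pm}=\tfrac12(F_u\pm\delta_u),\qquad G_{u^\pm}=\tfrac12(G_u\pm\gamma_u).$$
For a single step, define $\omega_k$ by $F_{\{k\}}=e_{\omega_k}$ and set $B_{\{k\}}=\sqrt h\,G_{\{k\}}$. Complete $B$ inside the steps with independent Brownian bridges.

The rule for $F$ amounts to sending one ball of each pair, chosen by a fair coin, to each half. This is a uniform splitting of the balls, so the $\omega_k$ are i.i.d.\ with law $\pi$. The vectors $\gamma_u$ are independent of each other and of $G_o$, with laws $\mathcal N(0,m_u\Sigma)$. So $B$ is a Brownian motion with covariance $\Sigma$. Changing the signs of the $Z_{ab}$ attached to $u$ exchanges $(F_{u^-},G_{u^-})$ and $(F_{u^+},G_{u^+})$, and the same rule is then applied independently in each half. This proves the first property.

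We turn to the estimates. Let $S_u=F_u-m\pi$, so that $E_u=S_u-G_u$. Given all that precedes the splitting of $u$, the mean of $\nu_{ab}$ is $\bar\nu_{ab}=F_u^aF_u^b/(m-1)$, and $|\bar\nu_{ab}-m\pi_a\pi_b|\le1+2|S_u|$. The pairing can be read off a uniform permutation of the balls, and a transposition changes $\nu_{ab}$ by at most $2$. Azuma's inequality thus bounds the conditional probability of $|\nu_{ab}-\bar\nu_{ab}|\ge x$ by $2e^{-x^2/8m}$. Consequently the variable
$$\kappa_u=1+\sum_{a<b}\Big(Z_{ab}^2+\frac{(\nu_{ab}-\bar\nu_{ab})^2}{m}\Big)$$
satisfies, for some $c>0$ depending only on $d$,
\begin{equation}\label{kappa}
\E[e^{c\kappa_u}\mid\text{splittings of larger blocks},\ F_o,\ G_o]\le2 .
\end{equation}
From (\ref{tusnady}) and $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$ we obtain
$$|\delta_u|^2/m\le C_1\kappa_u,\qquad|\delta_u-\gamma_u|\le C_1\big(\kappa_u+|S_u|^2/m\big).$$
Since $S_{u^\pm}=(S_u\pm\delta_u)/2$ and $E_{u^\pm}=(E_u\pm(\delta_u-\gamma_u))/2$, it follows that
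$$\frac{|S_{u^\pm}|^2}{m/2}\le\frac{11}{20}\,\frac{|S_u|^2}{m}+6C_1\kappa_u,\qquad|E_{u^\pm}|\le\frac12|E_u|+C_1\Big(\kappa_u+\frac{|S_u|^2}{m}\Big).$$
Hence $\zeta_u=|E_u|+20C_1|S_u|^2/m_u$ satisfies $\zeta_{u^\pm}\le\frac35\zeta_u+C\kappa_u$. If the ancestors of $u$ are $u_1\subset\dots\subset u_j=o$, iteration gives
\begin{equation}\label{zeta}
|E_u|\le(3/5)^j\zeta_o+C\sum_{i=1}^j(3/5)^{i-1}\kappa_{u_i}.
\end{equation}
For $u\subset\{1,\dots,2^\ell\}$ we have $j\ge3\ell$. Also $\Vert\zeta_o\Vert_p\lesssim4^\ell$ and $(3/5)^{3\ell}4^\ell\le1$. The second property follows from (\ref{kappa}) and (\ref{zeta}).

Let $H_k$ be the sum of $\kappa_v$ over the $4\ell$ ancestors $v$ of the step $k$. Every ancestor of a block of $\mathcal D(k,l)$ contains $k+1$ or $l$. Summing (\ref{zeta}), with at most two blocks of each size, we get
$$\sum_{u\in\mathcal D(k,l)}|E_u|\le C\big((3/5)^{3\ell}\zeta_o+H_{k+1}+H_l\big).$$
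By (\ref{kappa}), $\E e^{cH_k}\le2^{4\ell}$. So $\max_{k\le2^\ell}H_k$ exceeds $x$ with probability at most $2^{5\ell}e^{-cx}$, which gives the third property.
\end{pf}

\subsection{Approximation of the Whole Series}

We keep this coupling and put $\Delta_u=X_u-Y_u$. The coupling is not adapted, so independence of increments will only be used for $X$ and for $Y$ separately. The first three degrees are controlled by the exchange symmetry.

\begin{lem}\label{three}
For every block $u$,
$$\Vert\Delta^{(1)}_u\Vert_p\lesssim\sqrt h,\qquad\Vert\Delta_u^{(2)}\Vert_p\lesssim\ell\sqrt h\,|u|^{1/2},\qquad\Vert\Delta_u^{(3)}\Vert_p\lesssim\ell\sqrt h\,|u| .$$
\end{lem}

\begin{pf}
In degree one,
\begin{equation}\label{one}
\Delta_u^{(1)}=\sqrt h\,E_u+h\sum_aS_u^af_a,\qquad\Vert hS_u\Vert_p\lesssim\sqrt h\,|u|^{1/2},
\end{equation}
and Proposition \ref{dyadic} gives the first bound.

For the other two we compute modulo terms of degree at least $4$. Let $V_u=\log X_u$ and $V'_u=\log Y_u$. By Lemma \ref{moments}, their parts of degree $r$ have $L^p$ norm $\lesssim|u|^{r/2}$. We have
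$$X^{(1)}=V^{(1)},\qquad X^{(2)}=V^{(2)}+\tfrac12(V^{(1)})^2,$$
$$X^{(3)}=V^{(3)}+\tfrac12(V^{(1)}V^{(2)}+V^{(2)}V^{(1)})+\tfrac16(V^{(1)})^3,$$
and similarly for $Y$. It is therefore enough to prove the two bounds for $V_u-V'_u$.

We apply the Baker--Campbell--Hausdorff formula to $X_v=X_{v^+}X_{v^-}$ for every block $v\subset u$. This gives
\begin{equation}\label{bch}
V_u=\sum_{k\in u}V_{\{k\}}+\sum_{v\subset u,\ m_v\ge2}(\alpha_v+\beta_v),\qquad\alpha_v=\tfrac12[V_{v^+},V_{v^-}],
\end{equation}
where $\beta_v$ is a fixed homogeneous cubic polynomial in $V^{(1)}_{v^+}$ and $V^{(1)}_{v^-}$. The same identity holds with primes.

Exchanging the halves of $v$ changes the sign of $\alpha_v-\alpha'_v$. It does not affect the corresponding terms of the other blocks of the same size. By the first property of Proposition \ref{dyadic}, the terms of a given size $m$ may thus be multiplied by independent uniform signs without changing their joint law. The inequalities of Khintchine and Minkowski yield, for $r=2,3$,
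\begin{equation}\label{signs}
\Big\Vert\sum_{v\subset u,\ m_v=m}(\alpha_v-\alpha'_v)^{(r)}\Big\Vert_p\lesssim\Big(\sum_{v\subset u,\ m_v=m}\Vert(\alpha_v-\alpha_v')^{(r)}\Vert_p^2\Big)^{1/2}.
\end{equation}
There are $|u|/|v|$ blocks of the size of $v$ in $u$, and there are at most $\ell$ sizes $m\ge2$.

\emph{Degree two.} The variables $V^{(2)}_{\{k\}}=-x_k^2/2$ are i.i.d., and so are the variables $V'^{(2)}_{\{k\}}=Y^{(2)}_{\{k\}}-(Y^{(1)}_{\{k\}})^2/2$. In both families the $L^p$ norm is $\lesssim h$ and the mean is $-\frac h2\sum_{a,b}\Sigma_{ab}e_ae_b+O(h^{3/2})$. Centering each family separately, we see that single steps contribute at most a constant times
$$h\sqrt{m_u}+m_uh^{3/2}\lesssim\sqrt h\,|u|^{1/2}.$$
Next, the bound in degree one gives $\Vert(\alpha_v-\alpha'_v)^{(2)}\Vert_p\lesssim\sqrt h\,|v|^{1/2}$. By (\ref{signs}), each size contributes $\lesssim\sqrt h\,|u|^{1/2}$. This proves the bound in degree two.

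\emph{Degree three.} Single steps contribute $\lesssim m_uh^{3/2}=\sqrt h\,|u|$. We have $\Vert\beta_v-\beta'_v\Vert_p\lesssim\sqrt h\,|v|$, so these terms contribute $\lesssim\sqrt h\,|u|$ for each size, and $\lesssim\ell\sqrt h\,|u|$ in all. Finally, the bounds in degrees one and two give $\Vert(\alpha_v-\alpha'_v)^{(3)}\Vert_p\lesssim\ell\sqrt h\,|v|$. By (\ref{signs}), the blocks of duration $|v|$ contribute $\lesssim\ell\sqrt h\,(|u||v|)^{1/2}$. The sum over the sizes is geometric, and it is $\lesssim\ell\sqrt h\,|u|$.
\end{pf}

The higher degrees need no further cancellation.

\begin{lem}\label{four}
For every block $u$, $\Vert\Delta_u^{(\ge4)}\Vert_p\lesssim\ell\sqrt h\,|u|^{3/2}$.
\end{lem}

\begin{pf}
Chen's relation gives $\Delta_v=X_{v^+}\Delta_{v^-}+\Delta_{v^+}Y_{v^-}$. Hence
$$\Delta_v^{(\ge4)}=X_{v^+}\Delta^{(\ge4)}_{v^-}+\Delta_{v^+}^{(\ge4)}Y_{v^-}+\Xi_v,\qquad\Xi_v=\sum_{r=1}^3\Big(X_{v^+}^{(\ge4-r)}\Delta^{(r)}_{v^-}+\Delta_{v^+}^{(r)}Y_{v^-}^{(\ge4-r)}\Big).$$
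Lemmas \ref{moments} and \ref{three} show that $\Vert\Xi_v\Vert_p\lesssim\ell\sqrt h\,|v|^{3/2}$. For a single step put $\Xi_v=\Delta_v^{(\ge4)}=-Y_v^{(\ge4)}$. Its norm is $\lesssim h^2$, so the same bound holds. Iterating the identity, we find
$$\Delta_u^{(\ge4)}=\sum_{v\subset u}X_{>v}\,\Xi_v\,Y_{<v},$$
where $X_{>v}$ is taken over the steps of $u$ after $v$, and $Y_{<v}$ over those before $v$. These factors are bounded in every $L^p$. We conclude because $\sum_{v\subset u}|v|^{3/2}\le|u|^{3/2}\sum_{j\ge0}2^{-j/2}$.
\end{pf}

\begin{thm}\label{signature}
If $d\ge2$, the coupling of Proposition \ref{dyadic} satisfies, for all $R\ge1$ and $p\ge2$,
$$\Big\Vert\max_{0\le k\le l\le nT}\ \sum_wR^{|w|}\,\big|X^w_{k,l}-Y^w_{kh,lh}\big|\ \Big\Vert_p\lesssim\frac{\log n}{\sqrt n}.$$
If $d=1$, the left side is $\lesssim1/n$.
\end{thm}

\begin{pf}
If $d=1$ we are comparing $(1+hf_a)^m$ with $e^{mhf_a}$ for $mh\le T$, and the bound is elementary.

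Let $d\ge2$ and $p\ge4$. Let $M$ be the larger of the two suprema in the second assertion of Lemma \ref{moments}. Telescoping along $\mathcal D(k,l)$ gives
$$\Vert X_{k,l}-Y_{kh,lh}\Vert\le M^2\sum_{u\in\mathcal D(k,l)}\Vert\Delta_u\Vert .$$
Write $\Delta_u=\sqrt h\,E_u+\Delta'_u$. By the third property of Proposition \ref{dyadic}, the maximum over $k,l$ of the contribution of the $\sqrt h\,E_u$ to the sum has $L^p$ norm $\lesssim\ell\sqrt h$.

By (\ref{one}) and Lemmas \ref{three} and \ref{four}, $\Vert\Delta'_u\Vert_p\lesssim\ell\sqrt h\,|u|^{1/2}$. There are $2^j$ blocks of size $2^{\ell-j}$, each of duration at most $2T2^{-j}$. The contribution of the $\Delta'_u$ is thus bounded, for all $k,l$ at once, by a variable of $L^p$ norm at most
$$2\sum_{j=0}^\ell\Big\Vert\max_{m_u=2^{\ell-j}}\Vert\Delta'_u\Vert\,\Big\Vert_p\lesssim\ell\sqrt h\sum_{j\ge0}2^{j/p-j/2}\lesssim\ell\sqrt h .$$
H\"older's inequality and $\ell\lesssim\log n$ finish the proof.
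\end{pf}

\section{Convergence of Discrete Quantum Trajectories}

We now realize the two reference models on one probability space, and $R$ is again the constant of Section 3.2. Take $(\omega,B)$ as in Theorem \ref{signature}, and take the Poisson processes independently. Let $\vartheta_k$ be the total number of their points in $((k-1)h,kh]$. If $\vartheta_k=1$, let $j_k$ be the type of that point. Otherwise, using fresh randomness, let $j_k$ be equal to each $i\in I$ with probability
$$\frac{h-he^{-qh}}{1-qhe^{-qh}}=O(h^2),$$
and to $*$ with the remaining probability. The $j_k$ then have the law required in Section 2.1.

\begin{pr}\label{linear}
We have $\E_\Q\big[\Theta\max_{k\le nT}\tn{\sigma_k-\tau_{kh}}\big]\le C\varepsilon_n$. Moreover, almost surely, $\tau_t$ is positive for all $t\le T$.
\end{pr}

\begin{pf}
Call step $k$ bad if $\vartheta_k\ge2$, or if $\vartheta_k=0$ and $j_k\in I$. Let $\mathsf B$ be the event that some step $k\le nT$ is bad. Put $m_k=\vartheta_k+\mathbf 1_{j_k\in I}$ and $m=\sum_{k\le nT}m_k$. For $c\ge1$ we have $\E c^{m_k}\le1+C_ch$ and $\E[c^{m_k};k\text{ bad}]\le C_ch^2$. The steps are independent, so
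\begin{equation}\label{bad}
\E c^{m}\le C_c,\qquad\E[c^m;\mathsf B]\le C_c\,h .
\end{equation}
We condition on $N$ and $(j_k)$, which does not change the law of $(\omega,B)$. The argument for (\ref{Theta}) shows that $\Theta$, $\max_k\tn{\tau_{kh}}$ and $\max_k\tn{\sigma_k}$ have conditional $L^p$ norms at most $C_p^{m+1}$. By (\ref{bad}), the event $\mathsf B$ contributes at most $Ch$ to the expectation.

Outside $\mathsf B$, the two models jump during the same steps and with the same types. Thus $\sigma_k$ and $\tau_{kh}$ are obtained by applying to $\rho_0$ two products of at most $2m+1$ factors, which correspond as follows.
\begin{enumerate}
\item A maximal run $\{l+1,\dots,l'\}$ of steps without jump in $\{1,\dots,k\}$ gives the factors $\ev_n(X_{l,l'})$ and $\ev(Y_{lh,l'h})$. By (\ref{evn}), Lemma \ref{moments} and Theorem \ref{signature}, the maximum over all $l,l'$ of the norm of their difference is at most $C_p\varepsilon_n$ in $L^p$.
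\item A step $l$ with a point of $N^i$ at time $t$ gives the factors $\mathcal J_i^n$ and $\ev(Y_{t,lh})\,\mathcal J_i\,\ev(Y_{(l-1)h,t})$. By Lemmas \ref{expansion} and \ref{moments}, their difference is at most $C_p\varepsilon_n$ in $L^p$.
\end{enumerate}
Telescope the difference of the two products. Each term consists of one of these differences, a product of discrete factors and a product of continuous factors. Uniformly in $k$, each of the two products is bounded by $R^m$ times a product of suprema of $\Vert X\Vert$, respectively $\Vert Y\Vert$, over at most $3m+1$ disjoint intervals. By independence, these bounds have $L^p$ norm at most $C_p^{m+1}$. H\"older's inequality now bounds the conditional expectation by $C^{m+1}\varepsilon_n$, and (\ref{bad}) gives the estimate.

The operators $\sigma_k$ are positive, and the law of $\tau$ does not depend on $n$. Let $t$ be rational and let $n\to\infty$ along the integers for which $nt$ is an integer. The estimate shows that $\tau_t$ lies almost surely in the closed cone of positive operators. Right continuity extends this to all $t$.
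\end{pf}

It remains to normalize and to change the probability. The trace of $\tau_t$ can be very small after a jump, and the factor $\Theta$ was included to deal with this. For c\`adl\`ag paths on $[0,T]$, the Skorokhod distance is
$$d_S(\mu,\mu')=\inf_\lambda\ \sup_{t\le T}\ \max\big(|\lambda(t)-t|,\ \tn{\mu(\lambda(t))-\mu'(t)}\big),$$
where $\lambda$ ranges over the increasing homeomorphisms of $[0,T]$.

\begin{thm}\label{main}
Let $\mathcal H_0$ and $\mathcal H$ be separable, let $A$ have finitely many eigenvalues, and assume (\ref{A}). For every initial state and every $n\ge2$, the discrete and continuous quantum trajectories can be coupled so that the error
$$\mathcal E_n=\E\Big[\max_{0\le k\le nT}\tn{\rho^n_k-\rho_{k/n}}\Big]+\E\big[d_S(\rho_n(\cdot),\rho)\big]$$
satisfies the following bounds.
\begin{enumerate}
\item In the counting case $d=1$, $\quad\mathcal E_n\le C\big(\frac1n+\eta_n\big)$.
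\item In the jump-diffusion case $d\ge2$, $\quad\mathcal E_n\le C\big(\frac{\log n}{\sqrt n}+\eta_n\big)$.
\end{enumerate}
The constant $C$ depends only on $T$, $q$, $(\pi_a)$ and an upper bound for $\sup_n(\Vert K_n\Vert+\Vert L_n\Vert)$.
\end{thm}

\begin{pf}
Both distances are at most $2$, so we may assume $n\ge2q$. Put $z=\Tr[\tau_T]$ and $z'=\Tr[\sigma_{nT}]$. By Proposition \ref{linear}, $s=\frac12\E_\Q|z-z'|$ is at most $C\varepsilon_n$. On the square of the reference space, consider the measure $\min(z,z')\Q$ placed on the diagonal, and add to it
$$s^{-1}\,(z'-z)^+\Q\otimes(z-z')^+\Q$$
if $s>0$. The result is a probability with marginals $z'\Q$ and $z\Q$. We read the discrete trajectory on the first coordinate and the continuous one on the second.

The added measure has mass $s$, so it contributes at most $2s$ to the first term of $\mathcal E_n$. For non-zero positive $\sigma,\tau\in\mathcal T$ we have
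\begin{equation}\label{normalize}
\Big\Vert\frac{\sigma}{\Tr[\sigma]}-\frac{\tau}{\Tr[\tau]}\Big\Vert_{\mathrm{tr}}\le\frac{2\tn{\sigma-\tau}}{\Tr[\tau]}.
\end{equation}
Also $z=\Tr[\Lambda_{kh,T}\tau_{kh}]\le\Theta\,\Tr[\tau_{kh}]$ for every $k$. On the diagonal, therefore,
$$\min(z,z')\max_k\tn{\rho^n_k-\rho_{kh}}\le2\,\Theta\max_k\tn{\sigma_k-\tau_{kh}} .$$
Proposition \ref{linear} now bounds the first term of $\mathcal E_n$ by $C\varepsilon_n$.

For the second term, it suffices by the triangle inequality to bound $\E_\PP\,d_S(\bar\rho,\rho)$, where $\bar\rho_t=\rho_{[nt]/n}$. The jump intensities are bounded under $\PP$. So, outside an event of probability at most $Ch$, the jump times $t_1<t_2<\cdots$ are more than $2h$ apart and smaller than $T-h$. Let $\lambda$ be the piecewise linear map which fixes $0$ and $T$ and sends $t_j$ to $\lceil nt_j\rceil/n$. Then $0\le\lambda(t)-t\le h$. The times $t$ and $[n\lambda(t)]/n$ differ by at most $h$ and lie in the same interval $[t_j,t_{j+1})$, or both before the first jump, or both after the last. By (\ref{normalize}),
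$$d_S(\bar\rho,\rho)\le h+2\sup_{0\le t'-t\le h}\Vert Y_{t,t'}-1\Vert .$$
Since $\Vert z\Vert_2\le C$ under $\Q$, the Cauchy--Schwarz inequality and the third assertion of Lemma \ref{moments} bound the $\PP$-expectation of the right side by $C\varepsilon_n$.
\end{pf}

The next theorem shows that the order $\log n/\sqrt n$ cannot be improved in any model which diffuses at its starting point.

\begin{thm}\label{lower}
Assume (\ref{A}), and suppose that $h_a(\rho_0)\ne0$ for some $a\in D$. There is $c>0$, depending on the model and on $\rho_0$, such that for all large $n$ and for every coupling
$$\E\Big[\max_{0\le k\le nT}\tn{\rho^n_k-\rho_{k/n}}\Big]\ge c\,\frac{\log n}{\sqrt n},\qquad\E\big[d_S(\rho_n(\cdot),\rho)\big]\ge\frac{c}{\sqrt n}.$$
\end{thm}

\begin{pf}
By Lemma \ref{expansion} and (\ref{normalize}), a step with outcome in $D$ moves the discrete trajectory by at most $c_1\sqrt h$, for a constant $c_1>0$. At each step, an outcome in $I$ has probability at most $Ch$.

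Choose a self-adjoint operator $O$ with $\Vert O\Vert\le1$ and $\Tr[Oh_a(\rho_0)]\ne0$. Put $\phi_t=\Tr[O\rho_t]$. The continuous martingale part of $\phi$ is $M_t=\sum_b\int_0^t\Tr[Oh_b(\rho_s)]dW^b_s$. Its bracket has a bounded, right-continuous derivative, whose value at $0$ is a number $2\gamma>0$. Before the first jump, $\phi-M$ is Lipschitz. Fix $t_0\in(0,T)$ so small that the following two statements hold.
\begin{enumerate}
\item With probability at least $3/4$, $\rho$ has no jump and $d\langle M\rangle/dt\ge\gamma$ on $[0,t_0]$.
\item For every $n$, with probability at least $3/4$, the first $[nt_0]$ outcomes are in $D$.
\end{enumerate}

Write $M_t=\beta(\langle M\rangle_t)$ with a Brownian motion $\beta$, on an enlarged space if necessary. L\'evy's theorem \cite[Section 1.1]{CR} states that, almost surely, the modulus of continuity of $\beta$ on a fixed interval at scale $\theta$ is equivalent to $\sqrt{2\theta\log(1/\theta)}$ as $\theta\to0$. We apply it on $[0,\gamma t_0]$ with $\theta=\gamma c_2h\log n$, where $c_2=\gamma/(4c_1^2)$. On the first event above, it provides times $t<t'\le t_0$ with
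$$t'-t\le c_2h\log n,\qquad|M_{t'}-M_t|\ge(\sqrt2-o(1))\sqrt{\gamma c_2h}\,\log n .$$
By the same theorem, rounding $t$ and $t'$ down to the grid changes $M$ by $O(\sqrt{h\log n})$. The increment of $\phi-M$ is $O(h\log n)$. So, with probability at least $3/4-o(1)$, there are $k<l\le nt_0$ such that
$$l-k\le c_2\log n+1,\qquad|\phi_{lh}-\phi_{kh}|\ge\sqrt{\gamma c_2h}\,\log n .$$
Under any coupling, this event and the second event above occur together with probability at least $1/2-o(1)$. In that case $\tn{\rho^n_l-\rho^n_k}\le c_1\sqrt h\,(l-k)$, and therefore
$$2\max_j\tn{\rho^n_j-\rho_{jh}}\ge\sqrt h\,\big(\sqrt{\gamma c_2}\,\log n-c_1c_2\log n-c_1\big)=\sqrt h\,\Big(\frac{\gamma}{4c_1}\log n-c_1\Big).$$
This proves the first inequality.

For the second, the first outcome is $a$ with probability tending to $\pi_a$. In that case $\rho^n_1-\rho_0=\sqrt h\,\pi_a^{-1/2}h_a(\rho_0)+o(\sqrt h)$. Decrease $t_0$ so that $\rho$ is continuous on $[0,t_0]$ with probability at least $1-\pi_a/2$. Both events then occur with probability at least $\pi_a/2-o(1)$. A time change of size less than $t_0/2$ leaves the first jump of $\rho_n(\cdot)$ inside $[0,t_0]$. Hence on these events $d_S\ge\frac12\min(t_0,\tn{\rho^n_1-\rho_0})$.
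\end{pf}

We end with three remarks.

The first concerns the usual Hamiltonians, for which $U(n)=\exp(-ihH_{\rm free}-i\sqrt h\,H_{\rm int})$. Here both operators are bounded and self-adjoint, $H_{\rm free}$ commutes with the projector $\Id\otimes|\varphi\rangle\langle\varphi|$, and $H_{\rm int}$ exchanges its range and its kernel. The diagonal blocks of $U(n)$ are then even analytic functions of $\sqrt h$, and the off-diagonal blocks are odd. Thus $\eta_n=O(1/n)$. If some $h_a(\rho_0)$ is non-zero, Theorems \ref{main} and \ref{lower} give for the distance (\ref{W})
$$\mathcal W_n\asymp\frac{\log n}{\sqrt n}.$$
For general interactions the term $\eta_n$ is needed. Take $U(n)=e^{-ih(1+s_n)H}\otimes\Id$ with $[H,\rho_0]\ne0$, $s_n\to0$ and $ns_n\to\infty$. Both trajectories are deterministic, and both their distance and $\eta_n$ have order $s_n$.

The second concerns test functions. Theorem \ref{main} bounds by $C\varepsilon_n$ the error on the expectation of any $1$-Lipschitz functional of the whole path. Examples are the maximum over time of a population, or the maximal trace distance to a target state. For a smooth function of the state at a single time and $d\ge2$, the bound $O(n^{-1/2})$ of \cite{Kol1} is smaller by the factor $\log n$. Theorem \ref{lower} shows that this factor is the true cost of comparing the trajectories at all measurement times.

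The third concerns what is left open. For the Skorokhod distance we have determined the exponent $1/2$, but our two bounds differ by a logarithm. We have also used the boundedness of $K$ and $L$ throughout, so the unbounded Hamiltonians considered in \cite{Kol2} are not covered.

\end{document}
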